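\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\bP{\mathbf P}
\newcommand\bE{\mathbf E}
\newcommand\sX{\mathfrak X}
\newcommand\F{\mathscr F}
\newcommand\G{\mathscr G}
\newcommand\C{\mathbb C}
\newcommand\one{\mathbf 1}
\newcommand\ev[1]{\mathcal{#1}}
\newcommand\dfn[1]{\textit{\textbf{#1}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{Tail Triviality without Hermitian Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the usual local trace condition, a determinantal point process has a
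trivial tail $\sigma$-field whenever its kernel satisfies $\|2K-I\|\le 1$,
whether or not $K$ is Hermitian. The constant $1$ is best possible. We deduce
this from a zero-one law for all point processes in which conditioning on one
site has bounded total influence on the others. Negative dependence is not
needed. Nor does it suffice: we construct a negatively associated sequence of
Bernoulli variables with a nontrivial tail, answering a question of Alishahi,
Barzegar, and Zamani.
\end{abstract}

A Hermitian operator $K$ is a positive contraction exactly when
$\|2K-I\|\le1$. We show that this inequality makes the tail of a determinantal
point process trivial even when $K$ is not Hermitian (Theorem~\ref{t.det}).
The result is sharp: for every $\epsilon>0$, some determinantal process with
$\|2K-I\|\le1+\epsilon$ has a nontrivial tail (Theorem~\ref{t.sharp}). The
kernels covered include the $J$-Hermitian kernels of Lytvynov \cite{Lyt} and,
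on a countable set, all real matrices with $\|2K-I\|\le1$; each of the latter
defines a process \cite{Poinas}.

For positive contractions, tail triviality was proved on discrete spaces by
Lyons \cite{L:det}, and by Shirai and Takahashi \cite{ShiTak} under a spectral
restriction. The general case, conjectured in \cite{L:ICM}, is due to Osada and
Osada \cite{OO} and to Bufetov, Qiu, and Shamov \cite{BQS}; Lyons
\cite{L:note} found a short reduction to the discrete case. Alishahi, Barzegar,
and Zamani \cite{ABZ} extended the discrete theorem to negatively associated
Bernoulli sequences with summable covariances, and so to strongly Rayleigh
processes. They asked whether negative association alone is enough.
Theorem~\ref{t.NA} shows that it is not. In another direction, Assiotis and
Suzuki \cite{AS} recently proved tail triviality of $\mathrm{Sine}_\beta$ by
methods suited to log-gases; we do not recover their result.

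Non-Hermitian kernels allow positive correlations, so the negative-association
argument of \cite{ABZ} does not apply to them. We use instead a criterion with
no condition on signs: bounded influence implies tail triviality
(Theorem~\ref{t.tail}). It applies to every point process with the half-plane
property, and to every Bernoulli sequence whose generating polynomials have no
zeros in some fixed sector (Theorem~\ref{t.stable}). The proof reveals
coordinates one at a time, always choosing the one that says least about a
given event. Revealing coordinates while tracking a potential is familiar from
the pinning lemma of Montanari \cite{Mon} and Raghavendra and Tan \cite{RT},
where the order is random. The passage from zero-free sectors to bounded
influence is due to Alimohammadi, Anari, Shiragur, and Vuong \cite{AASV}.

\section{Revealing the Least Influential Coordinate}\label{s.reveal}

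Let $X=(X_j)_{j\in V}$ be a finite family of $\{0,1\}$-valued random variables.
A \dfn{pinning} is an event of positive probability of the form
$\{X_j=x_j \text{ for all } j\in S\}$, where $S\subseteq V$ may be empty. We
say that $X$ has \dfn{influence at most $C$} if
\[
\sum_{j\ne i}\bigl|\bP(X_j=1\mid \ev C,\,X_i=1)-\bP(X_j=1\mid \ev C,\,X_i=0)\bigr|\le C
\]
for every $i$ and every pinning $\ev C$ on which $X_i$ is not a.s.\ constant.
This is a form of $\ell_\infty$-independence \cite{KKS}.

Throughout this section, $B_1,\dots,B_k$ are disjoint subsets of $V$, and $g_b$
is a $[0,1]$-valued function of $(X_j)_{j\in B_b}$. What matters in the
following bounds is that they are $o(k)$ and do not depend on the sizes of the
sets $B_b$. We do not know the best exponent.

\begin{lemma}\label{l.reveal}
Let $T$ be a $[0,1]$-valued random variable and $c>0$. Suppose that
$\sum_j|\Cov(T,X_j\mid\ev C)|\le c$ for every pinning $\ev C$. Then
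\[
\sum_{b=1}^k|\Cov(T,g_b)|\le 2(ck)^{2/3}.
\]
\end{lemma}

\begin{proof}
Fix $m>0$. We reveal coordinates by a deterministic adaptive rule. Let $\F_t$
be the $\sigma$-field generated by the first $t$ steps, so that its atoms are
pinnings. Put
\[
T_t:=\bE[T\mid\F_t],\qquad v_j(t):=\Var(X_j\mid\F_t),\qquad Z_t:=\sum_j v_j(t).
\]
We stop at the first time $\tau$ that $Z_\tau\le m$. At a time $t<\tau$, we
reveal a coordinate $j$ that minimizes $|\Cov(T,X_j\mid\F_t)|/v_j(t)$ among
those with $v_j(t)>0$, breaking ties by a fixed order. The minimum is at most
$c/Z_t$, and $\tau\le|V|$. Write $w_t:=v_j(t)$ for the chosen $j$. Since $X_j$
takes only two values, on $\{t<\tau\}$ we have
\begin{equation}\label{e.cost}
\bE\bigl[(T_{t+1}-T_t)^2\bigm|\F_t\bigr]
=\frac{\Cov(T,X_j\mid\F_t)^2}{w_t}\le\frac{c^2w_t}{Z_t^2}.
\end{equation}

Each $v_i(t)$ is a supermartingale, and the chosen one drops to $0$. Hence
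$\bE[Z_{t+1}\mid\F_t]\le Z_t-w_t$ on $\{t<\tau\}$. The function
$\varphi(z):=\int_0^z\max(s,m)^{-2}\,ds$ is increasing and concave on
$[0,\infty)$, with $0\le\varphi\le2/m$. Bounding $\varphi$ by its tangent at
$Z_t$ gives
\[
\bE[\varphi(Z_{t+1})\mid\F_t]\le\varphi(Z_t)-w_t/Z_t^2
\quad\text{on }\{t<\tau\}.
\]
Therefore $\bE\sum_{t<\tau}w_t/Z_t^2\le2/m$, and \eqref{e.cost} yields
$\Var T_\tau\le2c^2/m$.

Let $x^*_j$ be a most likely value of $X_j$ given $\F_\tau$. Then
$\bP(X_j\ne x_j^*\mid\F_\tau)\le2v_j(\tau)$. Because $g_b(x^*)$ is
$\F_\tau$-measurable,
\[
\Cov(T,g_b)=\Cov(T_\tau,g_b)+\bE\bigl[(T-T_\tau)\bigl(g_b(X)-g_b(x^*)\bigr)\bigr].
\]
In absolute value, the first term is at most $c/\sqrt{2m}$ by the
Cauchy--Schwarz inequality, and the second is at most
$2\bE\sum_{j\in B_b}v_j(\tau)$. The sets $B_b$ are disjoint and $Z_\tau\le m$,
so the sum over $b$ is at most $ck/\sqrt{2m}+2m$. Take $2m=(ck)^{2/3}$.
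\end{proof}

\begin{theorem}\label{t.finite}
Let $X$ have influence at most $C$, where $C>0$. Let $A\subseteq V$ be disjoint
from $B_1,\dots,B_k$, and let $R\ge0$ be an integer. If $f$ is a $[0,1]$-valued
function of $(X_j)_{j\in A}$ that vanishes when $\sum_{j\in A}X_j>R$, then
\[
\sum_{b=1}^k|\Cov(f,g_b)|\le4(R+1)(Ck)^{2/3}.
\]
\end{theorem}

\begin{proof}
Write $A=\{1,\dots,r\}$, $\G_s:=\sigma(X_1,\dots,X_s)$, and
$v_s:=\Var(X_s\mid\G_{s-1})$. For a bounded random variable $h$, put
\[
\Delta_sh:=\bE[h\mid\G_{s-1},\,X_s=1]-\bE[h\mid\G_{s-1},\,X_s=0]
\]
where $v_s>0$, and $\Delta_sh:=0$ elsewhere. Orthogonality of martingale
increments gives
\begin{equation}\label{e.doob}
\Cov(f,h)=\sum_{s=1}^r\bE[v_s\,\Delta_sf\,\Delta_sh].
\end{equation}

Fix an atom $\ev C$ of $\G_{s-1}$ on which $v_s>0$. Let $P_a$ be the law of
$(X_j)_{j\ne s}$ given $\ev C$ and $X_s=a$. Toss a fair coin $T\in\{0,1\}$ and
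sample $X'$ from $P_T$. For a pinning $\ev D$ of $X'$, with
$p:=\bP(T=1\mid\ev D)$, we have
\[
\Cov(T,X'_j\mid\ev D)=p(1-p)\bigl(P_1(X_j=1\mid\ev D)-P_0(X_j=1\mid\ev D)\bigr),
\]
interpreted as $0$ if $p\in\{0,1\}$. Thus Lemma~\ref{l.reveal} applies to
$(T,X')$ with $c=C/4$. On $\ev C$ we have
$\Delta_sg_b=4\Cov\bigl(T,g_b(X')\bigr)$, whence
\[
\sum_b|\Delta_sg_b|\le8(Ck/4)^{2/3}\le4(Ck)^{2/3}.
\]
Finally, $|\Delta_sf|\le\one\{X_1+\dots+X_{s-1}\le R\}$ and
$v_s\le\bE[X_s\mid\G_{s-1}]$, so
\[
\sum_s\bE\bigl[v_s|\Delta_sf|\bigr]\le\bE\sum_sX_s\one\{X_1+\dots+X_{s-1}\le R\}\le R+1.
\]
Insert these two bounds into \eqref{e.doob} with $h=g_b$.
\end{proof}

\section{Tail Triviality: Deduction from Bounded Influence}\label{s.tail}

From now on, $E$ is a locally compact Polish space. A \dfn{point process} $\sX$
on $E$ is a random integer-valued Radon measure; multiple points are allowed.
The counts $\sX(B)$ for Borel $B\subseteq D$ generate a $\sigma$-field $\F(D)$.
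The \dfn{tail} is $\bigcap_D\F(E\setminus D)$, where $D$ ranges over the compact
sets, and it is \dfn{trivial} if all its events have probability $0$ or $1$. A
Bernoulli sequence is viewed as a point process on a countable discrete space.
By a \dfn{cell} we mean a precompact Borel subset of $E$.

We say that $\sX$ has \dfn{influence at most $C$} if the following holds for
all disjoint cells $A_1,\dots,A_n$. The law of $(\sX(A_r))_{r\le n}$ is a limit
in total variation of laws of vectors $(\sum_{j\in V_r}X_j)_{r\le n}$, where
$X$ is a finite family with influence at most $C$ and $V_1,\dots,V_n$ are
disjoint sets of indices.

\begin{theorem}\label{t.tail}
If a point process has influence at most $C$ for some $C<\infty$, then its tail
is trivial.
\end{theorem}

\begin{proof}
We may take $C>0$. Let $\ev A$ be a tail event. Let $f$ be the indicator of an
event
\begin{equation}\label{e.cyl}
\{\sX(A_1)=a_1,\dots,\sX(A_n)=a_n\},
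\end{equation}
where $A_1,\dots,A_n$ are disjoint cells, and put $R:=\sum_ra_r$.

Fix $k\ge1$ and $\epsilon>0$. For each compact $D$, the event $\ev A$ lies in
$\F(E\setminus D)$, so it can be approximated in probability by events that
depend on the counts in finitely many disjoint cells outside $D$. We can
therefore choose, in turn, events $\ev B_1,\dots,\ev B_k$ with
$\bP(\ev A\mathbin\triangle\ev B_b)<\epsilon$, each determined by the counts in
finitely many cells, so that all these cells and $A_1,\dots,A_n$ are pairwise
disjoint. Apply the hypothesis to this whole collection of cells.
Theorem~\ref{t.finite} holds for each approximating family, and its conclusion
passes to the limit:
\[
\sum_{b=1}^k|\Cov(f,\one_{\ev B_b})|\le4(R+1)(Ck)^{2/3}.
\]
Hence $|\Cov(f,\one_{\ev A})|\le4(R+1)C^{2/3}k^{-1/3}+\epsilon$. As $k$ and
$\epsilon$ are arbitrary, $\ev A$ is independent of the event \eqref{e.cyl}.

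The events that depend on the counts in finitely many cells form an algebra
that generates $\F(E)$, and each of them is a countable disjoint union of
events of the form \eqref{e.cyl}. So $\ev A$ is independent of itself.
\end{proof}

In the discrete case, the bound may depend on the site. The next statement
should be compared with \cite[Theorem 1.1]{ABZ}: it drops negative association,
and asks instead that the covariances remain summable under conditioning.

\begin{theorem}\label{t.discrete}
Let $(X_i)_{i\ge1}$ be $\{0,1\}$-valued. Suppose that for each $i$,
\[
c_i:=\sup_{\ev C}\sum_j|\Cov(X_i,X_j\mid\ev C)|<\infty,
\]
where $\ev C$ ranges over the pinnings of finitely many coordinates. Then the
tail is trivial.
\end{theorem}

\begin{proof}
Let $f$ be a $[0,1]$-valued function of $X_1,\dots,X_r$. Apply \eqref{e.doob}
under $\bP(\,\cdot\mid\ev C)$ with $h=X_j$. Since $|\Delta_sf|\le1$ and
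$v_s\Delta_sX_j=\Cov(X_s,X_j\mid\G_{s-1},\ev C)$, we obtain
$\sum_j|\Cov(f,X_j\mid\ev C)|\le c_1+\dots+c_r$. Now repeat the preceding
proof, using Lemma~\ref{l.reveal} with $T=f$ in place of
Theorem~\ref{t.finite}.
\end{proof}

\section{Zero-Free Regions and Non-Hermitian Kernels}\label{s.zero}

For $0<\theta\le\pi/2$, let $S_\theta:=\{z\ne0: |\arg z|<\theta\}$, and write
$H:=S_{\pi/2}$ for the open right half-plane. Call a complex polynomial in $n$
variables \dfn{$\theta$-stable} if it has no zeros in $S_\theta^n$, and simply
\dfn{stable} when $\theta=\pi/2$. We shall use Hurwitz's theorem: a locally
uniform limit of zero-free holomorphic functions on a domain in $\C^n$ is
zero-free or identically $0$.

A point process has the \dfn{half-plane property} if, for all disjoint cells
$A_1,\dots,A_n$, the generating function
\[
G(z):=\bE\prod_{r=1}^nz_r^{\sX(A_r)}
\]
converges on $\C^n$ and is a locally uniform limit of stable polynomials.

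Apart from the value of the constant, the next lemma is from
\cite[Section 4]{AASV}. We include the argument.

\begin{lemma}\label{l.sector}
If $X$ is a finite $\{0,1\}$-valued family and $\bE\prod_jz_j^{X_j}$ is
$\theta$-stable, then $X$ has influence at most $\pi/\theta-1$.
\end{lemma}

\begin{proof}
Up to normalization, pinning $X_j$ to $0$ amounts to letting $z_j\downarrow0$,
and pinning it to $1$ amounts to dividing by $z_j$ and letting
$z_j\to+\infty$. By Hurwitz's theorem, every pinning preserves
$\theta$-stability.

Fix a pinning $\ev C$ on which $X_i$ is not a.s.\ constant. Write the
conditional generating polynomial of the unpinned coordinates as $a+z_ib$,
where $a$ and $b$ do not involve $z_i$. Then $a$, $b$, and $a+z_ib$ are all
$\theta$-stable. Hence, when the variables lie in $S_\theta$, the ratio $b/a$
is nonzero and $|\arg(b/a)|\le\pi-\theta$. Given signs $s_j=\pm1$, let
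$h(\zeta)$ be the principal logarithm of $b/a$ at the point $z_j=e^{s_j\zeta}$.
Then $h$ is holomorphic on the strip $|\Im\zeta|<\theta$, satisfies
$|\Im h|\le\pi-\theta$, and is real at $0$. The Schwarz lemma gives
$|h'(0)|\le(\pi-\theta)/\theta$. On the other hand,
\[
h'(0)=\sum_{j\ne i}s_j\bigl(\bP(X_j=1\mid\ev C,\,X_i=1)-\bP(X_j=1\mid\ev C,\,X_i=0)\bigr).
\]
Choose the signs to make every term nonnegative.
\end{proof}

\begin{theorem}\label{t.stable}
The tail is trivial for
\begin{enumerate}
\item[\rm(i)] every $\{0,1\}$-valued sequence for which there is some
$\theta>0$ such that the generating polynomials of all finite subfamilies are
$\theta$-stable;
\item[\rm(ii)] every point process on $E$ with the half-plane property.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is immediate from Lemma~\ref{l.sector} and Theorem~\ref{t.tail}.

For (ii), we first recall why the multiaffine part of a stable polynomial $p$
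is stable or $0$ (compare \cite{COSW}); this part is obtained by deleting every
monomial of degree at least $2$ in some variable. For $w\in H^{n-1}$, the roots
$\zeta$ of $p(\cdot,w)$ satisfy $\Re\zeta\le0$. So for $t>0$, the quantity
$\partial_1p(t,w)/p(t,w)=\sum_\zeta(t-\zeta)^{-1}$ has nonnegative real part.
It follows that $p(t,w)+z_1\,\partial_1p(t,w)$ is a stable polynomial in
$(z_1,w)$. Let $t\downarrow0$, apply Hurwitz's theorem, and repeat with the
other variables. Since Taylor coefficients converge under locally uniform
limits, the multiaffine part of a limit of stable polynomials is also stable or
$0$.

Now let $A_1,\dots,A_n$ be disjoint cells. Give each point of $\sX$ in these
cells an independent uniform label in $\{1,\dots,L\}$, and let $Y_{r,l}$ be the
number of points in $A_r$ with label $l$. The generating function of $Y$ is
obtained from $G$ by substituting $L^{-1}\sum_lz_{r,l}$ for $z_r$. Because $H$
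is convex, it is again a limit of stable polynomials. Let $X$ have the law of
$Y$ conditioned on the event that all $Y_{r,l}\le1$. The probability of this
event tends to $1$ as $L\to\infty$, so the law of $(\sum_lX_{r,l})_r$ tends to
that of $(\sX(A_r))_r$ in total variation. The generating polynomial of $X$ is
a positive multiple of the multiaffine part of the generating function of $Y$,
hence is stable. By Lemma~\ref{l.sector}, $X$ has influence at most $1$.
Therefore so does $\sX$, and Theorem~\ref{t.tail} applies.
\end{proof}

Strongly Rayleigh processes have the half-plane property, as one sees by
homogenizing their generating polynomials \cite{BBL}. So do all weak limits of
the sets of unmatched vertices in weighted monomer-dimer models, by the theorem
of Heilmann and Lieb \cite{HL}; these need not be negatively associated. The
property is also preserved by finite independent superpositions.

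We turn to determinantal processes. Let $\mu$ be a Radon measure on $E$, and
let $K\colon E^2\to\C$ be measurable and locally square integrable. A simple
point process is \dfn{determinantal with kernel $K$} if
$\det[K(x_i,x_j)]_{i,j\le k}$ is its $k$-point intensity with respect to
$\mu^k$ for every $k$. We write $K$ also for the integral operator on
$L^2(\mu)$, and $K_A$ for its compression to $L^2(A)$. If $\|2K-I\|\le1$, then
$\Re K:=(K+K^*)/2$ is positive semidefinite. Since an operator need not
determine its kernel on the diagonal, we impose the trace condition
\begin{equation}\label{e.trace}
\tr(\Re K)_A\le\bE\,\sX(A)<\infty\qquad\text{for every cell }A.
\end{equation}
This holds with equality if $K$ is locally trace class and its diagonal is
chosen in the usual way. It holds automatically if $E$ is discrete.

\begin{theorem}\label{t.det}
Let $\sX$ be determinantal with kernel $K$, not necessarily Hermitian. If
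$\|2K-I\|\le1$ and \eqref{e.trace} holds, then $\sX$ has the half-plane
property. In particular, its tail is trivial.
\end{theorem}

\begin{proof}
Let $A_1,\dots,A_n$ be disjoint cells with union $A$. Put
$\rho_r:=\bE\,\sX(A_r)$ and $g:=\sum_r(z_r-1)\one_{A_r}$, and regard $g$ as a
multiplication operator on $L^2(A)$. The operator $K_A$ is Hilbert--Schmidt. We
use the following facts about the regularized determinant
\cite[Chapter 9]{Simon}. The map $T\mapsto\det_2(I+T)$ is Lipschitz on bounded
sets in Hilbert--Schmidt norm, and equals $\det(I+T)e^{-\tr T}$ when $T$ has
finite rank. The function $\lambda\mapsto\det_2(I+\lambda T)$ is entire, and
near $0$ its logarithm is $\sum_{l\ge2}(-1)^{l-1}\lambda^l\tr(T^l)/l$.

Expanding the intensities over permutations and collecting cycles gives the
identity of formal power series
\[
\sum_{k\ge0}\frac{\lambda^k}{k!}\int\prod_{i\le k}g(x_i)\,\det[K(x_i,x_j)]_{i,j\le k}\,d\mu^k
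=e^{\lambda\sum_r(z_r-1)\rho_r}\,{\det}_2(I+\lambda gK_A).
\]
The right side is entire in $\lambda$. Taking $g=\one_A$ shows that
$\bE(1+\lambda)^{\sX(A)}<\infty$ for all $\lambda>0$. Consequently, for every
$z\in\C^n$, the left side at $\lambda=1$ equals $G(z)$.

Fix an orthonormal basis of each $L^2(A_r)$. Let $P_N$ be the orthogonal
projection onto the span of the first $N$ vectors of each basis (all of them,
if there are fewer). Then $P_N$ commutes with $g$, and $K_N:=P_NK_AP_N\to K_A$
in Hilbert--Schmidt norm. Thus, locally uniformly in $z$,
\[
G(z)=\lim_{N\to\infty}\det(I+gK_N)\prod_{r=1}^ne^{(z_r-1)b_{r,N}},
\qquad b_{r,N}:=\rho_r-\tr(\one_{A_r}K_N).
\]
Since $\Re K\ge0$, condition \eqref{e.trace} gives $\Re b_{r,N}\ge0$. When
$\Re b\ge0$, the function $e^{bz}=\lim_m(1+bz/m)^m$ is a limit of stable
polynomials. It remains to show that the polynomial $\det(I+gK_N)$ is stable.

Work on the range of $P_N$, where $2K_N-I$ is a contraction. For $z\in H^n$,
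the operator $Z:=I+g$ is normal with spectrum in $H$, so
$W:=(Z+I)^{-1}(Z-I)$ has norm less than $1$. Therefore
\begin{equation}\label{e.cayley}
I+gK_N=\tfrac12(Z+I)\bigl(I+W(2K_N-I)\bigr)
\end{equation}
is invertible. This proves the half-plane property, and
Theorem~\ref{t.stable} gives tail triviality.
\end{proof}

For Hermitian $K$, this is the theorem of \cite{OO,BQS,L:note}. For the
$J$-Hermitian kernels of \cite{Lyt}, the space $E$ is split into two parts with
projections $\Pi_1$ and $\Pi_2$, and the condition for existence is that
$\widehat K:=K\Pi_1+(I-K)\Pi_2$ be a positive contraction. Then
$2K-I=(2\widehat K-I)(\Pi_1-\Pi_2)$ is a contraction, and
$\Re K=\Pi_1K\Pi_1+\Pi_2K\Pi_2$ satisfies \eqref{e.trace}. So these processes
are tail trivial, although $K$ itself need not be locally trace class.

The same calculation treats Pfaffian processes on a countable set. Suppose that
$\bP(S\subseteq\sX)=\Pf\mathbb K_S$ for all finite $S$, where $\mathbb K$ is
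skew-symmetric with $2\times2$ blocks, and let $\mathbb J$ be block diagonal
with blocks $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. The
square of the generating polynomial on $S$ is
$\det(I+g\,\mathbb J_S^{-1}\mathbb K_S)$. By \eqref{e.cayley} and
Theorem~\ref{t.stable}, the tail is trivial whenever
$\|2\mathbb K-\mathbb J\|\le1$.

\section{Nontrivial Tails: Two Counterexamples}\label{s.examples}

Both examples hide a random variable in the parities of large blocks. The first
shows that the constant in Theorem~\ref{t.det} cannot be increased.

\begin{theorem}\label{t.sharp}
For every $\epsilon>0$, there is a determinantal process on a countable set
whose kernel is real and satisfies $\|2K-I\|\le1+\epsilon$, and whose tail is
nontrivial.
\end{theorem}

\begin{proof}
Put $\lambda:=1+\epsilon/2$. Choose odd integers $L_n\ge3$ so large that
$c_n:=\lambda^{-(L_n-1)/2}$ satisfies $\sum_{n\ge1}c_n^2\le\epsilon/2$. Let $E$
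be the union of the blocks $B_n:=\{(n,i):1\le i\le L_n\}$. Define a matrix $Q$
on $E$ by
\[
Q\bigl((n,i),(n,i+1)\bigr):=\lambda\quad(i<L_n),\qquad
Q\bigl((m,L_m),(n,1)\bigr):=\sgn(n-m)\,c_mc_n,
\]
with all other entries $0$. The entries of the first kind form an operator of
norm $\lambda$. Those of the second kind have Hilbert--Schmidt norm at most
$\epsilon/2$. Thus $K:=(I+Q)/2$ satisfies $\|2K-I\|\le1+\epsilon$.

Let $S\subset E$ be finite. A permutation of $S$ that contributes to $\det Q_S$
must traverse in order the whole of each block that $S$ meets. So $\det Q_S=0$
unless $S=\bigcup_{n\in N}B_n$ for some finite set $N$. In that case, the
contributing permutations of $S$ correspond to permutations of $N$, with the
same sign because each $L_n$ is odd. Since $c_n^2\lambda^{L_n-1}=1$, we get
\[
\det Q_S=\det[\sgn(n-m)]_{m,n\in N}=
\begin{cases}1&\text{if $|N|$ is even,}\\0&\text{if $|N|$ is odd.}\end{cases}
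\]
(For even $|N|$, this skew-symmetric matrix has Pfaffian $1$.)

Let $T$ be a fair random sign. Given $T$, choose signs $(\sigma_x)_{x\in B_n}$
uniformly subject to $\prod_{x\in B_n}\sigma_x=T$, independently for different
$n$. Then $\bE\prod_{x\in S}\sigma_x=\det Q_S$ for every finite $S$. Hence
$\sX:=\{x:\sigma_x=1\}$ satisfies
\[
\bP(S\subseteq\sX)=\bE\prod_{x\in S}\frac{1+\sigma_x}2
=2^{-|S|}\sum_{S'\subseteq S}\det Q_{S'}=\det K_S.
\]
So $\sX$ is determinantal with kernel $K$. Every block determines $T$, whence
the tail contains an event of probability $1/2$.
\end{proof}

A family of real random variables is \dfn{negatively associated} if
$\Cov(f,g)\le0$ whenever $f$ and $g$ are bounded increasing functions of
disjoint finite subfamilies. Here and below, ``increasing'' is meant in the
weak sense. The property is preserved when increasing functions are applied to
the individual variables.

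To answer the question of \cite{ABZ}, we first build an integer-valued example
and then encode each integer by Bernoulli variables. The following lemma
permits the encoding.

\begin{lemma}\label{l.urns}
For every integer $M\ge1$, the following holds for all sufficiently large $n$
and all $L\ge1$. Suppose that a variable $\ell\in\{0,\dots,M\}$ and a family
$Y$ are together negatively associated. Using independent randomness, let
$\ell'$ equal $0$ with probability $1/2$, be uniform on $\{0,\dots,M\}$ with
probability $1/4$, and equal $\ell$ with probability $1/4$. Throw $n+\ell'$
balls independently and uniformly into $L$ urns. Then the urn counts and $Y$
are together negatively associated.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be bounded increasing functions of disjoint subfamilies. We may
assume that $f$ is assigned a fraction $\alpha$ of the urns and $g$ the
remaining fraction $\beta=1-\alpha$. Let $N_1$ and $N_2$ be the numbers of
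balls in these two groups. Given $(\ell,Y,N_1,N_2)$, the groups are filled
independently. Taking conditional expectations, we may thus assume that
$f=f(Y_I,N_1)$ and $g=g(Y_J,N_2)$, where $I$ and $J$ are disjoint and both
functions are increasing.

Write $\bE_d$ for expectation over $(N_1,N_2)$ when $n+d$ balls are thrown. For
a probability measure $\pi$ on $\{0,\dots,M\}$, put
$\bE_\pi:=\sum_d\pi(d)\bE_d$. We claim that if $n$ is large in terms of $M$,
if $\pi(0)\ge1/2$, and if $\pi(d)\ge1/(4M+4)$ for all $d$, then all increasing
functions $u=u(N_1)$ and $v=v(N_2)$ satisfy
\begin{equation}\label{e.split}
\Cov_\pi(u,v)\le-(\bE_\pi u-\bE_0u)(\bE_\pi v-\bE_0v).
\end{equation}

Assume the claim for the moment. The law $\pi_\ell$ of $\ell'$ given $(\ell,Y)$
satisfies its hypotheses. Put
\[
a:=\bE_{\pi_\ell}f(Y_I,\cdot),\quad a_0:=\bE_0f(Y_I,\cdot),\quad
b:=\bE_{\pi_\ell}g(Y_J,\cdot),\quad b_0:=\bE_0g(Y_J,\cdot).
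\]
By \eqref{e.split},
\[
\bE[fg\mid\ell,Y]\le ab-(a-a_0)(b-b_0)=(a-a_0/2)\,b_0+a_0\,(b-b_0/2).
\]
The form of $\pi_\ell$ shows that $a-a_0/2$ is an increasing function of
$(\ell,Y_I)$, while $b_0$ is an increasing function of $Y_J$ alone. The second
product has the same structure. Negative association of $(\ell,Y)$ therefore
gives
\[
\bE[fg]\le\bE a\,\bE b-(\bE a-\bE a_0)(\bE b-\bE b_0)\le\bE a\,\bE b=\bE f\,\bE g,
\]
where we used $a\ge a_0$ and $b\ge b_0$. This is the assertion of the lemma.

We now prove \eqref{e.split}. Both sides are bilinear and vanish when $u$ or
$v$ is constant. So we may take $u=\one\{N_1>i\}$ and $v=\one\{N_2>j\}$ with
$i,j\ge0$. By symmetry we may assume that $0<\alpha\le1/2$. Put $N^*:=i+j+1$.

If $N^*\ge n+M$, then $uv=0$, so $\Cov_\pi(u,v)=-\bE_\pi u\,\bE_\pi v$. The
claim follows from $0\le\bE_\pi u-\bE_0u\le\bE_\pi u$ and the same bound for
$v$.

If $N^*\le n$, then $(1-u)(1-v)=0$, so
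$\Cov_\pi(u,v)=-\bE_\pi(1-u)\,\bE_\pi(1-v)$. Since $\pi(0)\ge1/2$, we have
$0\le\bE_\pi u-\bE_0u\le\bE_\pi(1-u)$, and likewise for $v$. The claim follows
again.

Suppose finally that $N^*=n+d^*$ with $0<d^*<M$. Put
\[
D:=(\bE_Mu-\bE_0u)(\bE_Mv-\bE_0v),\qquad q:=\min(\bE_{d^*}u,\,1-\bE_{d^*}u).
\]
When the number of balls is fixed, $u$ and $v$ have nonpositive covariance.
When that number is $N^*$, we have $v=1-u$, and the covariance is at most
$-q/2$. The law of total covariance gives $\Cov_\pi(u,v)\le-\pi(d^*)q/2+D$,
whereas the right side of \eqref{e.split} is at least $-D$. It thus suffices to
show that $D/q\to0$ as $n\to\infty$, uniformly in $\alpha$, $i$, and $j$.

Let $p(N,x):=\binom Nx\alpha^x\beta^{N-x}$, which is $0$ unless $0\le x\le N$.
Take $n\ge M$, and let $N$ range over $n\le N<n+M$. Adding one ball at a time
shows that
\[
\bE_Mu-\bE_0u=\alpha\sum_Np(N,i),\qquad \bE_Mv-\bE_0v=\beta\sum_Np(N,N-j).
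\]
For $N\ge i$, the ratio $p(N+1,i)/p(N,i)=\beta(N+1)/(N+1-i)$ is at least $1/2$.
For $N\ge N^*$, it is at most $2n/(j+1)$. As $j+1\le2n$, it follows that
$p(N,i)\le\bigl(4n/(j+1)\bigr)^Mp(N^*,i)$. Moreover,
\[
q\ge\min\{p(N^*,i),\,p(N^*,i+1)\}\quad\text{and}\quad
\alpha\,p(N^*,i)=\beta\,\frac{i+1}{j+1}\,p(N^*,i+1).
\]
Combining these facts, we obtain
\begin{equation}\label{e.ratio}
\frac Dq\le M^2\Bigl(\frac{4n}{j+1}\Bigr)^M\Bigl(\alpha+\frac{i+1}{j+1}\Bigr)\max_Np(N,N-j).
\end{equation}
If $j\le n/4$, then the maximum is at most $e^{-n/8}$ by Hoeffding's
inequality, because $\beta\ge1/2$. The other factors are bounded by a
polynomial in $n$. If $j>n/4$, then $\bigl(4n/(j+1)\bigr)^M\le16^M$. In this
case, consider any $N$ with $x:=N-j\ge0$. Since $i\le x+M$, we have
\[
\alpha+\frac{i+1}{j+1}=O_M\Bigl(\frac{1+n\alpha+x}n\Bigr).
\]
Stirling's formula shows that $p(N,x)$ is both $O\bigl((1+N\alpha\beta)^{-1/2}\bigr)$
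and $O\bigl((1+\min(x,N-x))^{-1/2}\bigr)$. Here $\beta\ge1/2$ and
$N-x=j\ge x/8$, so $p(N,x)=O\bigl((1+n\alpha+x)^{-1/2}\bigr)$. Hence the right
side of \eqref{e.ratio} is $O_M(n^{-1/2})$, as required.
\end{proof}

\begin{theorem}\label{t.NA}
There is a negatively associated sequence of $\{0,1\}$-valued random variables
whose tail is nontrivial.
\end{theorem}

\begin{proof}
Let $(U_m)_{m\ge1}$ be a centered Gaussian sequence with $\Var U_m=2^m-1$ and
$\Cov(U_m,U_{m'})=-1$ for $m\ne m'$. Such a sequence exists because
$(\sum_ma_m)^2\le\sum_m2^ma_m^2$ by the Cauchy--Schwarz inequality. Let
$\Theta$ be an independent standard normal variable, and put
\[
W_m:=\lfloor U_m\rfloor+\lfloor U_m+\Theta\rfloor.
\]

If $\xi$ and $\eta$ are jointly Gaussian vectors with
$\Cov(\xi_a,\eta_b)\le0$ for all $a$ and $b$, then bounded increasing functions
of $\xi$ and of $\eta$ have nonpositive covariance (see \cite{JPP}). Indeed,
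for smooth functions with bounded derivatives,
\[
\Cov\bigl(f(\xi),g(\eta)\bigr)=\int_0^1\sum_{a,b}\Cov(\xi_a,\eta_b)\,
\bE^{(t)}\bigl[\partial_af(\xi)\,\partial_bg(\eta)\bigr]\,dt,
\]
where $\bE^{(t)}$ refers to the Gaussian law with cross-covariances multiplied
by $t$. The step functions that we need follow by mollification, since they are
a.s.\ continuous at the Gaussian vectors below. For $m\ne m'$, every covariance
between an entry of $(U_m,U_m+\Theta)$ and an entry of $(U_{m'},U_{m'}+\Theta)$
is $-1$ or $0$. Hence $(W_m)$ is negatively associated. So is $(\ell_m)$, where
$\ell_m$ is the point of $\{0,\dots,2\cdot4^m\}$ nearest to $W_m+4^m$. Note
that $\bP(\ell_m\ne W_m+4^m)\to0$.

Apply Lemma~\ref{l.urns} to $\ell_1,\ell_2,\dots$ in turn. At step $m$, take
the number $n=n_m$ to be even, and use so many urns that the probability of two
balls sharing an urn is at most $1/m$. Any finite set of urns appears after
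finitely many steps, so the family of all urn counts is negatively associated.
Our sequence consists of the indicators that the urns are occupied, listed
block by block. It too is negatively associated.

Let $\chi_m:=(-1)^{O_m}$, where $O_m$ is the number of occupied urns in block
$m$. The fractional part $\{U_m\}$ converges in law to the uniform distribution
on $[0,1]$, and $W_m=2\lfloor U_m\rfloor+\lfloor\{U_m\}+\Theta\rfloor$. Thus
\[
\bE\bigl[(-1)^{W_m}\bigm|\Theta\bigr]\to\psi(\Theta),\qquad
\psi(t):=\int_0^1(-1)^{\lfloor s+t\rfloor}\,ds.
\]
The function $\psi$ equals $1-2t$ on $[0,1]$, so $\Var\psi(\Theta)>0$. The
variable $\ell'_m$ copies $\ell_m$ with probability $1/4$ and is otherwise
independent of $\Theta$. Therefore
\[
\Cov\bigl(\psi(\Theta),\chi_m\bigr)
=\tfrac14\Cov\bigl(\psi(\Theta),(-1)^{W_m}\bigr)+o(1)
\to\tfrac14\Var\psi(\Theta)>0.
\]
If the tail were trivial, then by the reverse martingale theorem, the
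conditional expectation of $\psi(\Theta)$ given the indicators in blocks
$m,m+1,\dots$ would converge in $L^1$ to a constant. The covariance above would
then tend to $0$, a contradiction.
\end{proof}

\end{document}
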